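\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Asymptotic Diameter of Cyclohedra by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Pournin, the $d$-dimensional cyclohedron has a diameter between $5d/2-4\sqrt{d}-4$ and $\lceil5d/2\rceil-2$. A short proof of this theorem is given here. The lower bound is obtained without induction, by listing flips that occur along every path between two fixed triangulations. It is slightly improved in the process, to $(5d-7\sqrt{d}-7)/2$.
\end{abstract}

\section{Introduction}\label{sec.intro}

Cyclohedra originate in the work of Raoul Bott and Clifford Taubes on knot invariants \cite{BT}, and their realizations as convex polytopes are due to Martin Markl \cite{Markl} and Rodica Simion \cite{Simion}. They are the graph-associahedra of cycles \cite{CD}, and also the members of types B and C in the family of generalized associahedra of Sergey Fomin and Andrei Zelevinsky \cite{FZ}.

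In the other two infinite types, diameters are known exactly. In type A and dimension $d$, the value $2d-4$ was established for large $d$ by Daniel Sleator, Robert Tarjan, and William Thurston \cite{STT}, and for all $d>9$ by Lionel Pournin \cite{P14}. In type D, Cesar Ceballos and Vincent Pilaud found the value $2d-2$ \cite{CP}. As for the diameter $\Delta$ of the $d$-dimensional cyclohedron, Pournin proved in \cite{P17} that it lies between $5d/2-4\sqrt{d}-4$ and $\lceil5d/2\rceil-2$. Almost all the work goes into the lower bound. It is an induction over a four-parameter family of pairs of triangulations, in which one of four sequences of vertex deletions is selected by a case analysis of the flips along a geodesic.

The purpose of this article is to prove more simply that, for every positive integer $d$,
$$
\frac{5}{2}d-\frac{7}{2}\sqrt{d}-\frac{7}{2}\leq\Delta\leq\left\lceil\frac{5d}{2}\right\rceil-2.
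$$
These inequalities contain those of \cite{P17}, and show that $\Delta/d$ tends to $5/2$. The proof of the lower bound involves no deletion and no induction. Two triangulations are fixed, together with an arbitrary path between them. About half of the vertices of the polygon are each assigned four flips of this path, and the others one flip. The assigned flips are then shown to be distinct, or replaceable by further flips, with $O(\sqrt{d})$ exceptions.

Several ingredients come from earlier work. The argument for the upper bound is that of \cite{P17}, itself based on \cite{STT}, and is included for completeness. The two triangulations are zigzags shifted by about $\sqrt{d}$, a variant of those in \cite{P17}; such a shift already appears in type A in a manuscript by Claire Mathieu and William Thurston \cite{MT}. The general plan of exhibiting many kinds of flips that no path can avoid was used by Patrick Dehornoy \cite{Dehornoy}, in combination with a deletion operation, to obtain the bound $2d-O(\sqrt{d})$ for associahedra. The contribution of this article is the choice of the flips, and the proof that they rarely coincide.

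Section \ref{sec.upper} sets up the combinatorial model and contains the upper bound. In Section \ref{sec.pair}, the two triangulations are described, an inequality on their distance is stated, and the lower bound is deduced from it. The flips to be counted are identified in Section \ref{sec.flips}, and the inequality is proven in Section \ref{sec.proof}. A few comments are gathered in Section \ref{sec.discussion}.

\section{Flips and the upper bound}\label{sec.upper}

Let $d$ be a positive integer and $n=d+1$. Label the vertices of a convex $2n$-gon $\pi$ cyclically by the integers modulo $2n$, and write $\bar{x}=x+n$ for any integer $x$. A triangulation of $\pi$ is viewed as a set of edges, the sides of $\pi$ included. It is \emph{centrally symmetric} if it is invariant under $x\mapsto\bar{x}$. All the triangulations of $\pi$ considered below are of this kind. Each has exactly one edge of the form $\{x,\bar{x}\}$, called its \emph{diagonal}. An interior edge is \emph{flipped} by replacing it with the edge that joins the other two vertices of the quadrilateral around it, and by doing the same to the symmetric edge.

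By \cite[Theorem 1]{Simion}, these triangulations and their flips are the vertices and the edges of the $d$-dimensional cyclohedron. The least number of flips that transform $T^-$ into $T^+$ is denoted by $\delta(T^-,T^+)$.

It is convenient to unroll $\pi$ onto a line, in the usual way.

\begin{definition}
An \emph{arc} of a triangulation $T$ is a pair $[x,y]$ of integers such that $x<y\leq x+n$ and $\{x,y\}$, read modulo $2n$, is an edge of $T$. This arc \emph{starts} at $x$ and \emph{ends} at $y$.
\end{definition}

The word \emph{translation} always refers to a translation by a multiple of $n$. The set of the arcs of $T$ is invariant under translation. Moreover, no two arcs $[x,y]$ and $[x',y']$ of $T$ \emph{cross}, in the sense that $x<x'<y<y'$: one would have $y'-x<2n$, and the corresponding edges would cross in $\pi$.

Every flip is described by a \emph{quadruple} of integers $p<q<r<s$, unique up to translation. If the flipped edge is not the diagonal, then the quadrilateral around it lies on one side of the diagonal, and its vertices can be written $p<q<r<s\leq p+n$. For a \emph{diagonal flip}, which replaces $\{p,\bar{p}\}$ by $\{q,\bar{q}\}$ with $p<q<\bar{p}$, take $r=\bar{p}$ and $s=\bar{q}$. Up to translation, a flip removes one of $[p,r]$ and $[q,s]$, introduces the other, and changes nothing else.

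\begin{definition}
A flip is \emph{forward} if it removes $[p,r]$ and introduces $[q,s]$. It is \emph{backward} if it removes $[q,s]$ and introduces $[p,r]$.
\end{definition}

Diagonal flips are forward. The following fact will be used without further mention: \emph{both before and after a flip, $[p,q]$, $[q,r]$, and $[r,s]$ are arcs, and so is $[p,s]$ unless the flip is diagonal}.

\begin{theorem}[\cite{P17}]\label{thm.upper}
Any two centrally symmetric triangulations $T^-$ and $T^+$ of $\pi$ satisfy $\delta(T^-,T^+)\leq\lceil5d/2\rceil-2$.
\end{theorem}

\begin{proof}
After rotating and reflecting the labels, the diagonals of $T^-$ and $T^+$ are $\{0,\bar{0}\}$ and $\{x,\bar{x}\}$, with $0\leq x\leq n/2$. A diagonal cuts $\pi$ into two halves, each with $d-1$ interior edges. As long as a vertex of a half is not joined to all the other vertices of this half, some flip inside the half gives it one more neighbor. Hence, at most $d-1$ flips lead from $T^-$ to the triangulation $U$ in which $0$ is joined to all of $-n,\ldots,-1$.

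Likewise, at most $d-1$ flips lead from $T^+$ to the triangulation with the same diagonal in which $0$ is joined to all the other vertices among $x-n,\ldots,x$. If $x=0$, this is $U$. Otherwise, flip the diagonal, which becomes $\{0,\bar{0}\}$. Among $-n,\ldots,-1$, only the $x-1$ vertices strictly between $-n$ and $x-n$ may then fail to be joined to $0$, and $U$ is reached after at most $x-1$ more flips. In both cases, $\delta(T^-,T^+)\leq2(d-1)+x$, and $x\leq\lceil d/2\rceil$.
\end{proof}

\section{Two distant triangulations}\label{sec.pair}

Consider integers $a\geq1$ and $m\geq0$ such that $d=2m+a+1$, and let $c=m+a+1$. Then $n=m+c+1$, so that every integer is congruent modulo $n$ to exactly one element of $B\cup W$, where
$$
B=\{-m,\ldots,-1\}\quad\mbox{and}\quad W=\{0,\ldots,c\}.
$$
An integer is \emph{black} if that element is in $B$, and \emph{white} if it is in $W$.

\begin{definition}
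The triangulations $A^-$ and $A^+$ are those whose interior edges are given, up to translation, by the following arcs, where $1\leq j\leq m$ and $1\leq i\leq a$:
$$
\begin{array}{lllll}
A^-: & [0,n], & [j-1,n-j], & [j,n-j], & [m+i,n-m],\\[2pt]
A^+: & [c-n,c], & [-j,j+a+1], & [-j,j+a], & [-1,i].
\end{array}
$$
\end{definition}

Each line lists $d$ nested arcs, of lengths $2$ to $n$, and therefore does define a triangulation. An example is drawn in Fig.~\ref{fig.pair}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.48]
\begin{scope}
\foreach \x/\l in {0/12,0/11,1/10,1/9,2/8,2/7,3/6,3/5,4/4,5/3,6/2}
  \draw (\x,0) arc[start angle=180,end angle=0,radius={\l/2}];
\draw (0,0)--(12,0);
\foreach \x in {2.5,4.5} \draw[dashed] (\x,-0.5)--(\x,6.3);
\foreach \x in {0,1,2,3,4,5,6,7,12} \draw[fill=white] (\x,0) circle (0.17);
\foreach \x in {8,9,10,11} \draw[fill=black] (\x,0) circle (0.17);
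\node at (0,-0.9) {$0$};
\node at (7,-0.9) {$c$};
\node at (12,-0.9) {$n$};
\node at (0.3,5) {$A^-$};
\end{scope}
\begin{scope}[shift={(20,0)}]
\foreach \x/\l in {-5/12,-4/11,-4/10,-3/9,-3/8,-2/7,-2/6,-1/5,-1/4,-1/3,-1/2}
  \draw (\x,0) arc[start angle=180,end angle=0,radius={\l/2}];
\draw (-5,0)--(7,0);
\foreach \x in {2.5,4.5} \draw[dashed] (\x,-0.5)--(\x,6.3);
\foreach \x in {-5,0,1,2,3,4,5,6,7} \draw[fill=white] (\x,0) circle (0.17);
\foreach \x in {-4,-3,-2,-1} \draw[fill=black] (\x,0) circle (0.17);
\node at (-5,-0.9) {$c-n$};
\node at (0,-0.9) {$0$};
\node at (7,-0.9) {$c$};
\node at (-4.7,5) {$A^+$};
\end{scope}
\end{tikzpicture}
\caption{One period of $A^-$ and of $A^+$ when $m=4$ and $a=2$. The dashed lines mark the thresholds defined in Section \ref{sec.flips}.}\label{fig.pair}
\end{figure}

The main inequality is the following. Its proof occupies Sections \ref{sec.flips} and \ref{sec.proof}.

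\begin{theorem}\label{thm.main}
$\delta(A^-,A^+)\geq d+3m-4\lceil m/a\rceil$.
\end{theorem}

The lower bound on $\Delta$ follows by taking $a$ close to $\sqrt{d}$.

\begin{corollary}\label{cor.lower}
For every positive integer $d$, one has $\Delta\geq(5d-7\sqrt{d}-7)/2$.
\end{corollary}

\begin{proof}
The bound is negative if $d\leq2$, so assume that $d\geq3$. Let $a$ be the integer with the parity of $d+1$ such that $\sqrt{d}\leq a<\sqrt{d}+2$. Then $a<d+1$, and $m=(d-a-1)/2$ is a non-negative integer. As $\lceil m/a\rceil\leq(m+a-1)/a$, Theorem \ref{thm.main} gives
$$
\Delta\geq\frac{5d-3a-7}{2}-\frac{2(d-3)}{a}
=\frac{5d-7\sqrt{d}-7}{2}+\frac{12-(a-\sqrt{d})(3a-4\sqrt{d})}{2a}.
$$
The last term is positive, because $(a-\sqrt{d})(3a-4\sqrt{d})\leq3(a-\sqrt{d})^2<12$.
\end{proof}

\section{Unavoidable flips}\label{sec.flips}

Fix a path from $A^-$ to $A^+$. From now on, a flip means a step of this path. The \emph{threshold} of an element $v$ of $B$ is the half-integer
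$$
\tau(v)=a\left\lceil\frac{|v|}{a}\right\rceil+\frac{1}{2}.
$$
The elements of $B$ with a given threshold form a \emph{block}, and there are $k=\lceil m/a\rceil$ blocks. Observe that $\tau(u)\leq\tau(v)$ when $v<u$, and that
\begin{equation}\label{eq.tau}
0<|v|<\tau(v)<|v|+a<c.
\end{equation}

In each triangulation along the path, associate with $v\in B$ the two sets
\begin{align*}
N^-(v)&=\{x<\tau(v):[x,\bar{v}]\mbox{ is an arc}\},\\
N^+(v)&=\{y>\tau(v):[v,y]\mbox{ is an arc}\}.
\end{align*}
Such a set is called \emph{full} if it has at least two elements, at least one of which is white. The white integers between $v$ and $\bar{v}$ are exactly those of $W$. In particular, the white elements of $N^+(v)$ are smaller than its black elements.

It follows from (\ref{eq.tau}) that in $A^-$, the set $N^-(v)$ contains $|v|-1$ and $|v|$, and is full, while $N^+(v)$ is empty because no arc crosses $[-n,0]$. In $A^+$, the set $N^+(v)$ contains $|v|+a$ and $|v|+a+1$, and is full, while $N^-(v)$ is empty because no arc crosses $[c,\bar{c}]$. Finally, if $1\leq i\leq c$, then the only arc of $A^-$ that ends at $i$ is $[i-1,i]$, whereas $A^+$ has another one. The following flips therefore exist.

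\begin{definition}
For $1\leq i\leq c$, let $E(i)$ be the first flip that introduces an arc ending at $i$. For $v\in B$, let
\begin{itemize}
\item[] $F_1(v)$ be the first flip right after which $N^-(v)$ is not full,
\item[] $F_2(v)$ be the first flip right after which $N^-(v)$ is empty,
\item[] $F_3(v)$ be the last flip right before which $N^+(v)$ is empty,
\item[] $F_4(v)$ be the last flip right before which $N^+(v)$ is not full.
\end{itemize}
\end{definition}

This list has $c+4m=d+3m$ entries. They will be told apart by their quadruples.

\begin{lemma}\label{lem.shape}
Let $v\in B$. When suitably translated, the quadruples of $F_1(v),\ldots,F_4(v)$ satisfy the following conditions.
\begin{center}
\begin{tabular}{llll}
$F_1(v)$: & the removed arc ends at $\bar{v}$, & $q<\tau(v)<r$, & and $q$ is white.\\
$F_2(v)$: & the removed arc ends at $\bar{v}$, & $p<\tau(v)<q$, & and the flip is forward.\\
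$F_3(v)$: & the introduced arc starts at $v$, & $r<\tau(v)<s$, & and the flip is forward.\\
$F_4(v)$: & the introduced arc starts at $v$, & $q<\tau(v)<r$, & and $r$ is white.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $F$ be $F_3(v)$ or $F_4(v)$. This flip adds an element $y$ to $N^+(v)$. Translate its quadruple so that the introduced arc is $[v,y]$. Since $0<q-p<n$, no arc starting at $v$ is removed.

First assume that $F$ is forward, so that $q=v$ and $s=y$. Before $F$, the longest arc starting at $v$ is $[v,r]$, since a longer one would cross $[p,r]$. Hence, $N^+(v)$ is empty before $F$ if and only if $r<\tau(v)$. This is the case if $F=F_3(v)$. If $F=F_4(v)$, then $N^+(v)$ is not empty before $F$, and $r>\tau(v)$. Its least element is unchanged by $F$, and is therefore white. As $N^+(v)$ is not full before $F$, it then equals $\{r\}$, and $r$ is white.

Now assume that $F$ is backward, so that $p=v$ and $r=y$. Then $s$ belongs to $N^+(v)$ before $F$, which forces $F=F_4(v)$. If $q$ were greater than $\tau(v)$, then $N^+(v)$ would contain $q$ and $s$ before $F$, and its least element would be unchanged by $F$. It would thus already be full. Hence, $q<\tau(v)$. Since no arc crosses $[q,s]$ before $F$, the least element of $N^+(v)$ after $F$ is $r$, and $r$ is white.

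The statements on $F_1(v)$ and $F_2(v)$ follow from the same argument, applied after reversing the path and reflecting the line by $x\mapsto c-x$. This operation preserves the colors and the forward flips, and exchanges the roles of $p$ and $s$, of $q$ and $r$, and of $N^-$ and $N^+$.
\end{proof}

\begin{lemma}\label{lem.E}
The flips $E(i)$ are pairwise distinct, and $q$ and $r$ are white in each of them. At least $c-k$ of them differ from all the flips $F_j(v)$.
\end{lemma}

\begin{proof}
The end of the introduced arc determines $i$, so these flips are distinct. Translate the quadruple of $E(i)$ so that this end is $i$. Before the flip, $[i-1,i]$ is the only arc ending at $i$. If the flip is backward, then $r=i$, and thus $q=i-1$. If it is forward, then $s=i$ and $r=i-1$; as $[p,s]$ is not an arc, the flip is diagonal, and $q=i-n$. In both cases, $\{q,r\}$ equals $\{i-1,i\}$ modulo $n$.

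By Lemma \ref{lem.shape}, $r$ is black in $F_2(v)$ and $q$ is black in $F_3(v)$, so neither is $E(i)$. In $F_1(v)$ and $F_4(v)$, one has $v\leq q<\tau(v)<r\leq\bar{v}$. Such a flip can only be $E(i)$ if $q=i-1$ and $r=i$, in which case $i-1/2$ is one of the $k$ thresholds.
\end{proof}

\section{Proof of the inequality}\label{sec.proof}

It remains to examine the coincidences among the flips $F_j(v)$. By Lemma \ref{lem.shape}, the $2m$ flips of the form $F_3(v)$ or $F_4(v)$ are pairwise distinct: the introduced arc determines $v$, and the position of $r$ relative to $\tau(v)$ separates $F_3(v)$ from $F_4(v)$. Similarly, the $2m$ flips of the form $F_1(u)$ or $F_2(u)$ are pairwise distinct. The two families can only meet in two ways.

\begin{lemma}\label{lem.meet}
Assume that a flip $F$ is equal to $F_1(u)$ or $F_2(u)$, and also to $F_3(v)$ or $F_4(v)$.
\begin{enumerate}
\item[(i)] If $F$ is backward, then $F=F_1(u)=F_4(v)$. This happens for at most one $v$ in each block.
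\item[(ii)] If $F$ is forward, then $F=F_2(u)=F_3(v)$. Moreover, $v<u$ and $F$ is the diagonal flip with quadruple $(u-n,v,u,\bar{v})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate the quadruple of $F$ so that the introduced arc starts at $v$, and apply Lemma~\ref{lem.shape}.

If $F$ is backward, then it is neither $F_2(u)$ nor $F_3(v)$. Hence, $v<q<\tau(v)<s$, where $q$ is white and $s$ is black. It follows that $0\leq q<\tau(v)$ and $s>c$. Right before $F$, the arc $[q,s]$ therefore prevents every element of $B$ from being joined to an element of $W$ greater than $\tau(v)$. At that time, $N^+(w)$ is not full for any $w$ in the block of $v$. So $F_4(v)$ is the earliest of the flips $F_4(w)$ with $w$ in this block, and this singles out $v$.

If $F$ is forward, then $q=v$ and $r$ is congruent to $u$. As both are black, $F$ is neither $F_1(u)$ nor $F_4(v)$. Since $F=F_3(v)$, one has $v<r<\tau(v)<s$, and in particular $r=u$. The quadruple to which the statement on $F_2(u)$ applies is then $(\bar{p},\bar{q},\bar{r},\bar{s})$. Therefore,
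\begin{equation}\label{eq.key}
p+n<\tau(u)\leq\tau(v)<s.
\end{equation}
Only a diagonal flip satisfies $s>p+n$.
\end{proof}

Call $D$ the set of all $v\in B$ such that $F_3(v)=F_2(u)$ for some $u$. This set may be large, but almost every element of it provides a replacement flip.

\begin{lemma}\label{lem.spare}
At least $|D|-2k$ flips differ from all the flips $E(i)$ and $F_j(v)$.
\end{lemma}

\begin{proof}
Let $v\in D$. By Lemma \ref{lem.meet}, $F_3(v)$ introduces the diagonal $\{v,\bar{v}\}$. As long as this diagonal stays in place, call $z$ the integer such that $[v,z]$ and $[z,\bar{v}]$ are arcs. By the same lemma, $z$ is initially negative. The diagonal of $A^+$ has white vertices, so $\{v,\bar{v}\}$ is eventually flipped, and this introduces $[z-n,z]$. Since $N^+(v)$ is never empty after $F_3(v)$, and no arc crosses $[z-n,z]$, the final value of $z$ is greater than $\tau(v)$.

In the meantime, some flip $G(v)$ has thus changed $z$ from a negative value $q$ to a non-negative value $r$. This flip is backward, its quadruple is $(v,q,r,\bar{v})$, and $q$ is black. By Lemmas \ref{lem.shape} and \ref{lem.E}, it is not of the form $E(i)$, $F_1(u)$, $F_2(u)$, or $F_3(u)$. As it introduces an arc starting at $v$, it also differs from $G(w)$ and $F_4(w)$ when $w\neq v$. Call $v$ \emph{bad} if $G(v)=F_4(v)$. It suffices to show that each block has at most two bad elements.

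Among the bad elements of a block, let $v$ be the one for which $G(v)$ comes first. By Lemma~\ref{lem.shape}, $\tau(v)<r\leq c$ in $G(v)$. Right after this flip, $[v,r]$ and $[r,\bar{v}]$ are arcs, so the only arc $[x,y]$ with $x<r<y$ is $[v,\bar{v}]$. Hence, at that time,
\begin{equation}\label{eq.empty}
N^-(u)\mbox{ is empty for every }u\in B\mbox{ such that }u\neq v\mbox{ and }\tau(u)\leq\tau(v).
\end{equation}
Let $w$ be another bad element of the block. The diagonal remains $\{w,\bar{w}\}$ from $F_3(w)$ until $G(w)$, so $F_3(w)$ comes after $G(v)$. By Lemma \ref{lem.meet}, $F_3(w)=F_2(u)$ for some $u>w$, and $\tau(u)\leq\tau(w)=\tau(v)$. As $N^-(u)$ is never empty before $F_2(u)$, it follows from (\ref{eq.empty}) that $u=v$. Thus $F_3(w)=F_2(v)$, which leaves only one possibility for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma \ref{lem.meet}, there are at least $4m-k-|D|$ distinct flips of the form $F_j(v)$. Lemma \ref{lem.E} provides $c-k$ other flips, and Lemma \ref{lem.spare} at least $|D|-2k$ further ones. The length of the path is therefore at least $c+4m-4k=d+3m-4\lceil m/a\rceil$.
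\end{proof}

\section{Discussion}\label{sec.discussion}

The count accounts for each term of the lower bound. Up to symmetry, there are about $d/2$ black vertices, worth four flips each, and about $d/2$ white vertices, worth one flip each. The decisive use of central symmetry is in (\ref{eq.key}). A single flip could serve as both $F_2(u)$ and $F_3(v)$ only by having the center of $\pi$ inside its quadrilateral, which is possible for diagonal flips alone.

The term of order $\sqrt{d}$ results from a trade-off. Shifting the two zigzags by $a$ costs about $3a/2$ flips. In return, it leaves room in (\ref{eq.tau}) for $a$ black vertices to share a threshold, and at most four flips are lost at each threshold. The argument does not decide whether $5d/2-\Delta$ really grows like $\sqrt{d}$, and it does not give the exact value of $\Delta$.

\begin{thebibliography}{99}

\bibitem{BT}
R. Bott and C. Taubes, On the self-linking of knots, \emph{J. Math. Phys.} 35 (1994), 5247--5287.

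\bibitem{CD}
M. Carr and S. L. Devadoss, Coxeter complexes and graph-associahedra, \emph{Topology Appl.} 153 (2006), 2155--2168.

\bibitem{CP}
C. Ceballos and V. Pilaud, The diameter of type D associahedra and the non-leaving-face property, \emph{European J. Combin.} 51 (2016), 109--124.

\bibitem{Dehornoy}
P. Dehornoy, On the rotation distance between binary trees, \emph{Adv. Math.} 223 (2010), 1316--1355.

\bibitem{FZ}
S. Fomin and A. Zelevinsky, $Y$-systems and generalized associahedra, \emph{Ann. of Math.} 158 (2003), 977--1018.

\bibitem{Markl}
M. Markl, Simplex, associahedron, and cyclohedron, \emph{Contemp. Math.} 227 (1999), 235--265.

\bibitem{MT}
C. Mathieu and W. P. Thurston, Rotation distance using flows, extended abstract (1992), arXiv:2409.17905.

\bibitem{P14}
L. Pournin, The diameter of associahedra, \emph{Adv. Math.} 259 (2014), 13--42.

\bibitem{P17}
L. Pournin, The asymptotic diameter of cyclohedra, \emph{Israel J. Math.} 219 (2017), 609--635, arXiv:1410.5259.

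\bibitem{Simion}
R. Simion, A type-B associahedron, \emph{Adv. in Appl. Math.} 30 (2003), 2--25.

\bibitem{STT}
D. D. Sleator, R. E. Tarjan, and W. P. Thurston, Rotation distance, triangulations, and hyperbolic geometry, \emph{J. Amer. Math. Soc.} 1 (1988), 647--681.

\end{thebibliography}

\end{document}
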